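\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\title{Modular $n$-queens and the factor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A queen on the board $(\mathbb Z/n\mathbb Z)^d$ attacks along every nonzero direction in $\{-1,0,1\}^d$.
Halberstam, Lee, and Schildkraut recently proved that, for $d\geq2$, this board admits $n^{d-1}$ non-attacking queens exactly when every prime dividing $n$ is larger than $2^d$.
This settled a 1981 conjecture of van Rees.
We give a short proof in which the factor theorem for one-variable polynomials replaces their Fourier analysis, symmetric polynomials, and determinants.
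\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The modular $n$-queens problem asks for $n$ non-attacking queens on an $n$-by-$n$ chessboard whose opposite sides are glued together.
P\'olya \cite{polya} showed in 1918 that it has a solution exactly when $\gcd(n,6)=1$.
This note gives a short proof of the corresponding theorem in every dimension.

Fix integers $n,d\geq2$, and put $\Gamma:=(\ZZ/n\ZZ)^d$ and $\cV_d:=\{-1,0,1\}^d\setminus\{\mathbf 0\}$.
A \emph{line} is a set $\{x+jv:j\in\ZZ/n\ZZ\}$ with $x\in\Gamma$ and $v\in\cV_d$, and two queens \emph{attack} each other if some line contains both.
Each line has $n$ cells, because $v$ has a coordinate equal to $\pm1$.
The lines in any one direction therefore partition $\Gamma$ into $n^{d-1}$ parts.
So there is room for at most $n^{d-1}$ non-attacking queens, and a configuration of that size is the same thing as a set meeting every line exactly once.

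\begin{theorem}[Halberstam--Lee--Schildkraut \cite{HLS}]\label{thm:main}
For $n,d\geq2$, the board $(\ZZ/n\ZZ)^d$ admits $n^{d-1}$ non-attacking queens if and only if every prime dividing $n$ is larger than $2^d$.
\end{theorem}

\subsection{History}
Sufficiency comes from a linear construction, found by Klarner \cite{Klarner} for $d=3$.
Necessity was conjectured for $d=3$ by van Rees \cite{vanRees}, and for all $d\geq3$ by Bell and Stevens \cite[Conjecture~25]{BS}.
Williams \cite{Williams} obtained a partial result, which for $d=3$ excludes the multiples of $5$ not divisible by $25$.
A fuller account is in \cite[Section~1.1]{HLS}.

The only earlier proof of necessity that we know is that of Halberstam, Lee, and Schildkraut.
They first locate zeros of the Fourier transform of a configuration.
They then build an auxiliary function from a complete homogeneous symmetric polynomial, and use a case of Jacobi's bialternant formula to show that its transform vanishes at the remaining nonzero frequencies.
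Convolving the two functions gives $n\mid\binom np$ for each prime $p<2^d$, which forces $p\nmid n$.

We keep this last step, but reach the divisibility without characters, determinants, or the auxiliary function.
The translations by the vertices of the unit cube are $2^d$ roots of the polynomial $t^n-1$, and a configuration of queens lets us reduce all of them to $1$ modulo $n$.
The factor theorem then shows that $(t-1)^{2^d}$ divides $t^n-1$ modulo $n$.

\subsection{Organization}
Section~\ref{sec:sufficiency} recalls the known construction, and Section~\ref{sec:necessity} contains the new proof of necessity.
Section~\ref{sec:variants}, which is not needed for Theorem~\ref{thm:main}, treats configurations with several queens on each line.
Appendix~\ref{sec:appendix} records the sources of the ideas.

\section{Sufficiency}\label{sec:sufficiency}

The following is the standard extension of Klarner's construction; see \cite{Williams} and \cite[Section~2]{HLS}.

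\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Let $\ell(x):=x_1+2x_2+\cdots+2^{d-1}x_d$.
For $v\in\cV_d$, the integer $\ell(v)$ is nonzero, since its last nonzero term outweighs all the earlier ones together.
Also $|\ell(v)|<2^d$.
If every prime dividing $n$ is larger than $2^d$, then $\ell(v)$ is a unit modulo $n$, so $\ell(x+jv)=\ell(x)+j\ell(v)$ vanishes for exactly one $j\in\ZZ/n\ZZ$.
Hence $\{x\in\Gamma:\ell(x)=0\}$ meets every line exactly once.
\end{proof}

\section{Necessity}\label{sec:necessity}

Call a function $g\colon\Gamma\to\ZZ$ \emph{balanced} if it sums to zero on every line.
For $y\in\Gamma$, the translation $(T_yg)(x):=g(x+y)$ acts on the additive group of balanced functions.
Let $R$ be the ring of operators on this group of the form $\sum_y a_yT_y$ with $a_y\in\ZZ$.
Thus two such sums are equal in $R$ when they agree on every balanced function.
Since $T_yT_z=T_{y+z}$, the ring $R$ is commutative and $T_y^n=1$ for all $y$.

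An element $z$ of a commutative ring is \emph{cancellable} if $za=0$ implies $a=0$.

\begin{lemma}\label{lem:cancel}
If $u,w\in\{0,1\}^d$ are distinct, then $T_u-T_w$ is cancellable in $R$.
\end{lemma}

\begin{proof}
Suppose that $g$ is balanced and $T_ug=T_wg$.
On each line in the direction $u-w\in\cV_d$, the function $g$ is constant and sums to zero, so $g=0$.
Thus the operator $T_u-T_w$ is injective, and hence cancellable.
\end{proof}

Cancellation is all that the usual proof of the factor theorem requires.

\begin{lemma}[Factor theorem]\label{lem:factor}
Let $z_1,\ldots,z_r\in R$ be roots of $P\in R[t]$, with $z_i-z_j$ cancellable whenever $i\neq j$.
Then $(t-z_1)\cdots(t-z_r)$ divides $P$ in $R[t]$.
\end{lemma}

\begin{proof}
Division by $t-z_1$ gives $P(t)=(t-z_1)Q(t)$ with $Q\in R[t]$.
For $i>1$ we have $(z_i-z_1)Q(z_i)=0$, so $Q(z_i)=0$.
Now apply induction on $r$ to $Q$.
\end{proof}

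\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Every translation is a root of $t^n-1$, so the two lemmas give
\begin{equation}\label{eq:factor}
\prod_{u\in\{0,1\}^d}(t-T_u)\quad\text{divides}\quad t^n-1\quad\text{in }R[t].
\end{equation}

Suppose that $S\subseteq\Gamma$ meets every line exactly once, and let $\one_S$ be its indicator function.
Then $f:=1-n\one_S$ is balanced, and all its values are $1$ modulo $n$.
For $A=\sum_ya_yT_y\in R$, it follows that
\[(Af)(\mathbf 0)\equiv\sum_ya_y\pmod n.\]
So the sum of the coefficients, taken modulo $n$, depends only on the operator $A$.
It therefore defines a ring homomorphism $R\to\ZZ/n\ZZ$ sending every $T_y$ to $1$.
Applying this homomorphism to \eqref{eq:factor} shows that
\begin{equation}\label{eq:reduced}
(t-1)^{2^d}\quad\text{divides}\quad t^n-1\quad\text{in }(\ZZ/n\ZZ)[t].
\end{equation}

Put $t=1+s$ and compare coefficients of $s^k$ to get $n\mid\binom nk$ for $0<k<2^d$.
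But if $p$ is a prime dividing $n$, then
\[\frac1n\binom np=\frac{(n-1)(n-2)\cdots(n-p+1)}{p!}\]
is not an integer, since $p$ divides the denominator and not the numerator.
Hence $p\geq2^d$, and the inequality is strict because $2^d$ is not prime.
\end{proof}

\begin{remark}
The auxiliary function of \cite[Lemma~3.3]{HLS} can be recovered from this argument.
Divide $t^n-1$ by $t-z_1$, divide the quotient by $t-z_2$, and so on.
For $2\leq r\leq n+1$, the $r$th remainder is the complete homogeneous symmetric polynomial of degree $n-r+1$ in $z_1,\ldots,z_r$, which is the polynomial used there.
Lemma~\ref{lem:factor} shows that the remainders vanish without our having to compute them.
\end{remark}

\section{Extensions and variants}\label{sec:variants}

The configuration $S$ entered the proof only through the balanced function $1-n\one_S$.
Changing the constant term determines when every line can hold the same number of queens.

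\begin{theorem}\label{thm:multiple}
Let $c$ be an integer with $1\leq c\leq n$.
Some subset of $\Gamma$ meets every line in exactly $c$ cells if and only if every prime power $q<2^d$ that divides $n$ also divides $c$.
\end{theorem}

\begin{proof}
Assume the divisibility condition, and let $S:=\{x\in\Gamma:\ell(x)\in\{0,\ldots,c-1\}\}$, with $\ell$ as in Section~\ref{sec:sufficiency}.
Fix $v\in\cV_d$ and put $e:=\gcd(\ell(v),n)$.
Since $e<2^d$ and $e\mid n$, every prime power dividing $e$ divides $c$, so $e\mid c$.
On a line in direction $v$, the function $\ell$ runs $e$ times through a coset of $e\ZZ/n\ZZ$.
This coset contains $c/e$ of the residues $0,\ldots,c-1$, so the line meets $S$ in $c$ cells.

Conversely, let $S$ meet every line in $c$ cells, and put $m:=n/\gcd(n,c)$.
The function $f:=c-n\one_S$ is balanced, and for $A=\sum_ya_yT_y$ we have $(Af)(\mathbf 0)\equiv c\sum_ya_y\pmod n$.
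Thus $A$ determines $\sum_ya_y$ modulo $m$, and \eqref{eq:reduced} follows as before with coefficients in $\ZZ/m\ZZ$.
For $0<k<2^d$ we obtain $m\mid\binom nk$, and so $n\mid c\binom nk$.

Now let $q<2^d$ be a power of a prime $p$, with $q\mid n$. Then
\[\frac cn\binom nq=\frac cq\prod_{i=1}^{q-1}\frac{n-i}{i}\]
is an integer.
For $0<i<q$, the integers $n-i$ and $i$ have the same $p$-adic valuation, so $q\mid c$.
\end{proof}

The necessity half of Theorem~\ref{thm:multiple} is not stated in \cite{HLS}, although it can also be deduced from Lemmas~3.1 and~3.3 of that paper.

\appendix
\section{AI disclosure and sources of ideas}\label{sec:appendix}

This note was written by an AI model, starting from \cite{HLS}.
Theorem~\ref{thm:main} belongs to the authors of that paper.
Two ingredients of our proof are also taken from it: the use of the vertices of $\{0,1\}^d$, whose differences are all queen directions, and the final obstruction $n\nmid\binom np$ for primes $p\mid n$.

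Lemma~\ref{lem:factor} is classical.
Its hypothesis is known as Condition~(D) in work on the polynomial method over rings; see \cite{BCPS}.
Studying a configuration through integer combinations of its translates is also a standard device in tiling theory and symbolic dynamics; see, for example, Kari and Szabados \cite{KS}.
What appears to be new is the use of the factorization \eqref{eq:factor}, and its reduction modulo $n$, in the queens problem.
None of the proofs above depends on a cited result.

\end{document}
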